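# The exact minimal speed of transition waves for time-heterogeneous, space-periodic KPP systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider cooperative KPP systems whose coefficients are periodic in space and depend on time in a general way. Transition waves were known to exist for least mean speeds above a threshold $c^*$, and not to exist below a threshold $c_*\le c^*$. We prove that the admissible least mean speeds form a closed half-line $[c_{\min},\infty)$, and we give a formula for $c_{\min}$. An example shows that $c_{\min}$ can lie anywhere between two distinct thresholds $c_*$ and $c^*$. In almost periodic media we obtain a critical wave with no additional hypothesis. The results are new already for a single equation, where they answer questions of Nadin and Rossi.

## 1. Introduction

### 1.1 Setting

Let $m,N\ge1$. We study

$$\partial_tu_i-\operatorname{tr}(A^i(t,x)D^2u_i)+Q^i(t,x)\cdot Du_i=F_i(t,x,u),\qquad x\in\mathbb R^N,\quad 1\le i\le m. \tag{1.1}$$

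Vector inequalities are componentwise, $\mathbf 1=(1,\dots,1)$, and $|u|=\max_i|u_i|$. We assume the following throughout.

**(A1)** All coefficients are periodic in $x$ with respect to a lattice $\mathbb L$. The $A^i$ are symmetric, bounded and uniformly continuous, with $A^i\ge\alpha I$ for some $\alpha>0$. The $Q^i$ are bounded and measurable.

**(A2)** $F$ is measurable in $(t,x)$ and uniformly Lipschitz in $u\in[0,1]^m$. Each $F_i$ is nondecreasing in $u_j$ for $j\ne i$. Moreover $F(t,x,0)=F(t,x,\mathbf 1)=0$, and $\inf_{t,x,i}F_i(t,x,z\mathbf 1)>0$ for $0<z<1$.

**(A3)** There are $K,\nu>0$ and a bounded matrix $\mu(t,x)$, with $\inf\mu_{ij}>0$ for $i\ne j$, such that
$$\mu u-K|u|^{1+\nu}\mathbf 1\le F(t,x,u)\le\mu u\qquad(u\in[0,1]^m).$$

These conditions follow from those of the existence theorems of Vo and Trang [VT] ($m=2$) and of Nadin and Rossi [NR2] ($m=1$). Solutions are continuous strong solutions with values in $[0,1]^m$.

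Fix a unit vector $\omega$. A **wave** is a positive entire solution $u$ together with a Lipschitz function $X$ such that, uniformly in $(t,x)$,
$$u(t,x)\to\mathbf 1\ \text{ as }x\cdot\omega-X(t)\to-\infty,\qquad u(t,x)\to0\ \text{ as }x\cdot\omega-X(t)\to+\infty.$$
Its **speed** is $X'$. The least and upper means of $f\in L^\infty(\mathbb R)$ are
$$\lfloor f\rfloor=\lim_{T\to\infty}\inf_t\frac1T\int_t^{t+T}f,\qquad\lceil f\rceil=-\lfloor-f\rfloor.$$
If they agree, their common value is the **uniform mean** of $f$.

### 1.2 Previous results

Nadin and Rossi [NR2] treated $m=1$, and Vo and Trang [VT] extended their theorem to $m=2$. In the notation of [VT], there are numbers $c_*\le c^*$ such that:

- for each $\gamma>c^*$ there is a wave with $\lfloor X'\rfloor=\gamma$;
- every wave has $\lfloor X'\rfloor\ge c_*$ (here the diffusion is assumed Hölder continuous).

Three questions are left open in [NR2, §§2.1, 2.3]. Is the existence threshold $c^*$ minimal? Does an optimal speed exist? Is there a wave with least mean speed $c^*$?

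The two thresholds were known to agree for time-periodic coefficients and for certain special scalar equations [NR1, RR, NR2]. Shen [Sh] constructed supercritical waves in recurrent, uniquely ergodic media. Vo and Trang proved $c_*=c^*$ for almost periodic coefficients. They obtained a wave at that speed under two extra hypotheses: a spectral separation, and boundedness of the primitive of a certain almost periodic function of mean zero. For scalar equations in one dimension, critical waves were constructed by steepness comparison in [N] and, for $u_t=u_{xx}+a(t)u(1-u)$, in [SS]. That tool is not available for systems or in higher dimension.

### 1.3 New results

Let $U(t,s)$ be the evolution operator of the linear system obtained by replacing $F$ with $\mu u$. Put $\mathbf e_p(x)=e^{-px\cdot\omega}\mathbf 1$. We write $\asymp$ for two-sided bounds with positive constants.

**Lemma 1.** There are $\lambda_1>1$ and a function $b:\mathbb R\times[-1,\lambda_1+2]\to\mathbb R$, measurable in $t$ and $C^2$ in $p$, with $b,b_p,b_{pp}$ bounded, such that
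$$U(t,s)\mathbf e_p\asymp\exp\Big(\int_s^tb(r,p)\,dr\Big)\mathbf e_p\quad\text{uniformly in }s\le t\text{ and }p, \tag{1.2}$$
and, with $g=pb_p-b$,
$$\inf b_{pp}>0,\qquad\inf_tb(t,0)>0,\qquad g(t,\lambda_1)\ge0. \tag{1.3}$$

Fix any such $b$. For $u_t=a(t)u_{xx}-Q(t)u_x+\mu(t)u(1-u)$ one may take $b=ap^2+Qp+\mu$. The speed of the exponential of decay rate $p>0$ is
$$\sigma(t,p)=b(t,p)/p.$$
We have $\partial_p\sigma=g/p^2$ and $\partial_pg=pb_{pp}$. Also $g<0$ on $\mathbb R\times[0,\lambda_0]$ for some $\lambda_0>0$. Hence each minimizer in the following definition is unique and lies in $[\lambda_0,\lambda_1]$:
$$\Lambda(t)=\inf_{s<t}\ \operatorname*{argmin}_{0<p\le\lambda_1}\int_s^t\sigma(r,p)\,dr. \tag{1.4}$$

**Theorem A.** Assume (A1)–(A3).

1. Every wave satisfies $\lfloor X'-\sigma(\cdot,\Lambda(\cdot))\rfloor\ge0$.
2. For every $\kappa\in(0,\lambda_1]$ there is a wave for which $X'-\sigma(\cdot,\min\{\kappa,\Lambda(\cdot)\})$ has uniform mean zero.
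3. A wave with $\lfloor X'\rfloor=\gamma$ exists **if and only if**
$$\gamma\ge c_{\min}:=\big\lfloor\sigma(\cdot,\Lambda(\cdot))\big\rfloor.$$
The same statement holds with upper means in place of least means.

Whenever the theorems of [NR2, VT] apply, it follows that $c_*\le c_{\min}\le c^*$. In particular, a wave with least mean speed $c^*$ always exists.

**Corollary B.** Suppose that $\Gamma(p)=\lim_{|T|\to\infty}T^{-1}\int_0^Tb(r,p)\,dr$ exists for each $p$. Put $\hat c=\min_{0<p\le\lambda_1}\Gamma(p)/p$.

1. A wave with $X(t)/t\to\gamma$ as $t\to+\infty$ exists if and only if $\gamma\ge\hat c$.
2. If each $b(\cdot,p)$ has a uniform mean, then $c_{\min}=\hat c$, and every $\gamma\ge\hat c$ is the uniform mean speed of a wave. This applies whenever $A^i,Q^i,\mu$ are almost periodic in $t$, uniformly in $x$.

So neither extra hypothesis of [VT] is needed for the existence of a critical almost periodic wave. We identify its speed up to a function of uniform mean zero. Under their extra hypotheses, [VT] identify the speed itself.

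**Proposition C.** For all $m,N\ge1$ and every $\gamma\in[6,10]$ there is a system (1.1) with Lipschitz coefficients such that
$$c_*=6,\qquad c_{\min}=\gamma,\qquad c^*=10.$$
The function $p\mapsto\lfloor\sigma(\cdot,p)\rfloor$ is the same for all these systems.

Thus neither known threshold is sharp in general, and the least means of the linear speeds do not determine the minimal speed.

### 1.4 Method

We study $-\log u$ on time blocks of length $\ell$, where the linear equation describes it up to errors $O(\sqrt\ell)$. The difficulty is that these errors accumulate over an unbounded past. We go backward through blocks of lengths $1,4,9,\dots$. After $n$ blocks the total error is $O(n^2)$. Strict convexity of $b$ gives a gain of order $n^{5/2}$ for all slopes $p$ outside a small exceptional set. This yields tail estimates that are uniform in time (Proposition 3).

Tracing a flat part of a tail backward in time is inspired by Bramson and Zeitouni [BZ]. The optimization over monotone slopes in Lemma 6 is a version of the one for time-inhomogeneous branching random walks; see Mallein [M] and the references there. That the past can restrict the later speed of a front was shown by Hamel and Rossi [HR] for asymptotically autonomous scalar equations.

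## 2. The linear system

We use the comparison principle and interior estimates for cooperative systems. Since $\frac12\mu\mathbf 1\ge F(t,x,\frac12\mathbf 1)$, we have $\mu\mathbf 1\ge\mu_0\mathbf 1$ for some $\mu_0>0$. Comparison gives a constant $M$ such that, for all $\zeta\in\mathbb R^N$,
$$e^{(\alpha|\zeta|^2-M|\zeta|+\mu_0)(t-s)}e^{\zeta\cdot x}\mathbf 1\le U(t,s)(e^{\zeta\cdot x}\mathbf 1)\le e^{M(1+|\zeta|)^2(t-s)}e^{\zeta\cdot x}\mathbf 1. \tag{2.1}$$
By (A3), solutions of (1.1) satisfy $u(t)\le U(t,s)u(s)$. The difference of two solutions solves a linear cooperative system with bounded coefficients. Therefore
$$\tilde u(s)-u(s)\le e^{x\cdot\omega-y}\mathbf 1\quad\Longrightarrow\quad\tilde u(t)-u(t)\le e^{C(t-s)+x\cdot\omega-y}\mathbf 1\quad(t\ge s). \tag{2.2}$$

We quote two published results.

**Harnack inequality** [FP, Theorem 3.9]. Let $w\ge0$ solve (1.1) on $(t-\frac12,t+\frac12]\times\mathbb R^N$ with right-hand side $\sum_jc_{ij}w_j$. Suppose that the $c_{ij}$ are bounded and measurable and that $\inf c_{ij}>0$ for $i\ne j$. Then
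$$w(t+\tfrac12,x)\ge c_R\,|w(t,x')|\,\mathbf 1\qquad(|x-x'|\le R),$$
where $c_R>0$ depends only on $R$, $m$, $N$ and the coefficient bounds.

This applies to solutions of (1.1) too. Indeed $F_i(t,x,u)\ge F_i(t,x,\delta u)-Cu_i$ for $0<\delta<1$. Taking $\delta$ small and using (A3) gives $F_i(t,x,u)+C'u_i\asymp\sum_ju_j$ for a suitable $C'$.

**Birkhoff–Hopf theorem** [EN]. Let $\mathcal T$ be a linear operator on the continuous functions on a compact set that preserves strict positivity. Suppose that $\max\mathcal T\phi\le C\min\mathcal T\phi$ for all $\phi\ge0$. Then $\mathcal T$ contracts, by a factor $\vartheta(C)<1$, both $\operatorname{osc}\log(\psi/\phi)$ (for $\phi,\psi>0$) and $\operatorname{osc}(\psi/\phi)$ (for $\phi>0$ and any $\psi$).

**Proof of Lemma 1.** Constants are uniform for $p$ in compact sets.

*Step 1: smooth dependence on $p$.* The argument is in the spirit of Ruelle [R]. Let $\mathcal C$ be the space of continuous $\mathbb L$-periodic maps $\mathbb R^N\to\mathbb R^m$, and let $\pi\phi=\phi_1(0)$. Define operators on $\mathcal C$ by
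$$\mathcal T_{n,p}\phi=e^{px\cdot\omega}U(n+1,n)(e^{-px\cdot\omega}\phi).$$
Expand $e^{p(x-x')\cdot\omega}$ in powers of $p$, and use (2.1) with $|z|^j/j!\le R^{-j}(e^{Rz}+e^{-Rz})$. This shows that $\mathcal T_{n,p}$ is a power series in $p$ whose coefficients are $O(R^{-j})$ for every $R$, uniformly in $n$.

By (2.1), Harnack's inequality and periodicity, $\mathcal T_{n,p}$ satisfies the hypothesis of the Birkhoff–Hopf theorem uniformly in $n$. Hence the map
$$(\phi_n)_n\mapsto\big(\mathcal T_{n-1,p}\phi_{n-1}/\pi\mathcal T_{n-1,p}\phi_{n-1}\big)_n$$
has a unique fixed point $(\phi_{n,p})_n$ among sequences in $\ell^\infty(\mathbb Z;\mathcal C)$ with positive infimum and $\pi\phi_n=1$. Its derivative there is a strict contraction for $\sup_n\operatorname{osc}(\psi_n/\phi_{n,p})$, which is an equivalent norm on $\{\pi\psi_n=0\text{ for all }n\}$. By the implicit function theorem, the fixed point is a smooth function of $p$ with values in $\ell^\infty$.

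Put $\beta(r,p)=\log\pi\mathcal T_{n,p}\phi_{n,p}$ for $n\le r<n+1$. Each $p$-derivative of $\beta$ is bounded uniformly in $r$. The linear system has an entire solution $E_p$ equal to $\exp(\int_0^n\beta-px\cdot\omega)\phi_{n,p}$ at integer times $n$. By (2.1), $E_p(t)\asymp\exp(\int_0^t\beta)\,\mathbf e_p$. So (1.2) holds for $\beta$, by comparison.

*Step 2: strict convexity.* Let $0<\delta\le1$ and $w=(E_{p+\delta}E_{p-\delta})^{1/2}$, componentwise. Fix $n,x,i$. Choose $\tau>0$ so that the $i$-th components of $\tau E_{p+\delta}$ and $\tau^{-1}E_{p-\delta}$ agree at $(n+1,x)$. Put
$$f=\tfrac12\big(\tau E_{p+\delta}(n)+\tau^{-1}E_{p-\delta}(n)\big)-w(n).$$
Then $f_j=w_j(n)(\cosh\rho_j-1)$, where $\rho_j(\cdot+k)=\rho_j-\delta k\cdot\omega$ for $k\in\mathbb L$. Fix $k$ with $k\cdot\omega\ne0$. It follows that $f\ge0$ and $f+f(\cdot+k)\ge c\delta^2w(n)$. Apply $U(n+\frac12,n)$ and then Harnack's inequality:
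$$w_i(n+1,x)-[U(n+1,n)w(n)]_i(x)=[U(n+1,n)f]_i(x)\ge c\delta^2w_i(n+1,x).$$
Thus $U(t,s)w(s)\le e^{-c\delta^2(t-s)}w(t)$ for integers $s<t$. By Step 1,
$$\int_s^t\big[\beta(r,p+\delta)+\beta(r,p-\delta)-2\beta(r,p)\big]dr\ge c\delta^2(t-s)-C. \tag{2.3}$$

*Step 3: averaging.* Choose $\lambda_1>1$ with $\alpha\lambda_1>5M$. For a large integer $J$, let $b(t,p)$ be the average of $\beta(\cdot,p)$ over the interval $[nJ,(n+1)J)$ containing $t$. Then (1.2) holds for $b$.

By (2.3) and Taylor's formula, $b_{pp}\ge c-C\delta-C/(J\delta^2)$, with constants independent of $J$ and $\delta$. This is positive if we take $\delta$ small and then $J$ large. By (2.1), for large $J$ we also have $b(t,0)\ge\mu_0/2$ and $b(t,\lambda_1)/\lambda_1>b(t,1)$. Since $g(t,\cdot)$ is increasing on $[0,\lambda_1]$, the last inequality forces $g(t,\lambda_1)>0$. ∎

## 3. Two estimates on one time block

In Sections 3–6 we treat two cases together.

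- **(W)** $u$ is a wave. We put $s_0=-\infty$ and $\kappa=\lambda_1$.
- **(C)** $s_0\in\mathbb Z$, $0<\kappa\le\lambda_1$, and $u$ is the solution with $u(s_0,x)=\min\{1,e^{-\kappa x\cdot\omega}\}\mathbf 1$.

Constants may depend on the system, on $b$, on $\kappa$, and in case (W) on the wave. **They never depend on $s_0$ or on the times considered.**

Put $P=\lambda_1+1$ and $\kappa_0=\min\{\kappa,\lambda_0\}$. Let $B(s,t;p)$, $V(s,t;p)$ and $G(s,t;p)$ be the integrals over $[s,t]$ of $b$, $b_p$ and $g$. Thus $G=pV-B$. Define the **depth**
$$h(t,y)=-\log\sup_{x\cdot\omega\ge y}|u(t,x)|.$$
It is finite, nonnegative, and nondecreasing in $y$. In case (C), $h(s_0,y)=\kappa y_+$.

**Lemma 2.** There is $C_0$ such that the following hold for integers $s_0\le s<t$, with $\ell=t-s$.

(a) For each $y$ there is $z$ such that, simultaneously for all $p\in[0,P]$,
$$pz-h(s,z)+B(s,t;p)\ge py-h(t,y)-C_0\sqrt\ell. \tag{3.1}$$

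(b) For all $z\in\mathbb R$ and $p\in[0,P]$,
$$h\big(t,\,z+V(s,t;p)-C_0\sqrt\ell\,\big)\le\max\{h(s,z),C_0\ell\}+G(s,t;p)+C_0\sqrt\ell. \tag{3.2}$$

*Proof.* We drop $s,t$ from $B,V,G$. Fix a continuous, compactly supported $\varphi\ge0$ with $\sum_{k\in\mathbb L}\varphi(\cdot-k)=1$. Let $s'\in\{s,s+\frac12\}$ and $v=U(t,s')(\varphi\mathbf 1)$. By (1.2), and by (2.1) with $|\zeta|=P+1$,
$$e^{px\cdot\omega-B(p)}|v(x)|\le C\min\{1,e^{C\ell-|x|}\}\qquad(0\le p\le P). \tag{3.3}$$
Since $\sum_ke^{pk\cdot\omega}\varphi(x+k)\asymp e^{-px\cdot\omega}$, periodicity and (1.2) also give
$$\sum_{k\in\mathbb L}e^{pk\cdot\omega}v_1(k)\asymp e^{B(p)}\qquad(-1\le p\le P+1). \tag{3.4}$$

(a) Take $s'=s$. Choose $x$ with $x\cdot\omega\ge y$ and $|u(t,x)|\ge\frac12e^{-h(t,y)}$. If $\varphi$ is supported in the ball of radius $\rho$ about $0$, then
$$|u(t,x)|\le\sum_ke^{-h(s,\,k\cdot\omega-\rho)}|v(x-k)|.$$
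Some term of this sum is at least $c(1+|x-k|)^{-N-1}|u(t,x)|$. Put $z=k\cdot\omega-\rho$ for that $k$. By (3.3), for every $p\in[0,P]$,
$$e^{-h(t,y)}\le C\ell^{N+1}e^{-h(s,z)+B(p)-p(y-z)}.$$
This implies (3.1).

(b) Let $(\pi_k)$ be the probability distribution on $\mathbb L$ proportional to $e^{pk\cdot\omega}v_1(k)$. For $\delta=\pm\ell^{-1/2}$, (3.4) gives
$$\sum_k\pi_ke^{\delta(k\cdot\omega-V(p))}\le Ce^{B(p+\delta)-B(p)-\delta V(p)}\le C.$$
Together with (3.3), this shows that at least half the mass lies in $\{|k\cdot\omega-V(p)|\le C\sqrt\ell,\ |k|\le C\ell\}$. Some $k$ in this set has $\pi_k\ge c\ell^{-N}$. For that $k$,
$$k\cdot\omega\ge V(p)-C\sqrt\ell,\qquad v_1(k)\ge e^{-G(p)-C\sqrt\ell}\ge e^{-C\ell}. \tag{3.5}$$

Take $s'=s$ if $s=s_0$, and $s'=s+\frac12$ otherwise. By the form of the initial datum or by Harnack's inequality, there is $k_0\in\mathbb L$ with $k_0\cdot\omega\ge z-C$ and
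$$u(s',\cdot+k_0)\ge\eta\varphi\mathbf 1,\qquad\eta=c\exp(-\max\{h(s,z),C_1\ell\}).$$
Here $C_1$ is still to be chosen. Let $w$ solve (1.1) with $w(s')=\eta\varphi\mathbf 1$. Then $|w|\le\eta e^{M\ell}$ up to time $t$. By (A3) and comparison,
$$w(t)\ge\eta v-K\ell e^{M\ell}(\eta e^{M\ell})^{1+\nu}\mathbf 1.$$
For $C_1$ large, (3.5) yields $u_1(t,k+k_0)\ge w_1(t,k)\ge\eta v_1(k)/2$. This is (3.2). ∎

## 4. The slope of the tail

Define
$$H(t,p)=\sup_{s_0\le r\le t}G(r,t;p)\quad(0\le p\le\kappa),\qquad H(t,p)=\infty\quad(p>\kappa).$$
This function is nonnegative, and it is nondecreasing and lower semicontinuous in $p$. It vanishes for $p\le\kappa_0$. In case (W) the first formula is valid for all $p\in[0,P]$, because $\inf_tg(t,p)>0$ when $p>\lambda_1$.

The next proposition says that $H(t,p)$ is the depth at which the slope of $h(t,\cdot)$ can first exceed $p$.

**Proposition 3.** For each $\varepsilon\in(0,\frac12]$ there is $A_\varepsilon$ such that the following hold for all integers $t>s_0$, all $y\in\mathbb R$ and all $d>0$.

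**(F)** If $0\le q\le P-\varepsilon$ and $h(t,y)+(q+\varepsilon)d+A_\varepsilon<H(t,q)$, then
$$h(t,y+d)\le h(t,y)+(q+\varepsilon)d+A_\varepsilon.$$

**(S)** In case (C), if $\varepsilon\le q\le\kappa$, then
$$h(t,y-d)\le\max\{h(t,y)-(q-\varepsilon)d,\ H(t,q)\}+A_\varepsilon.$$

*Proof. Step 1: a backward chain.* Put $t_0=t$ and $t_n=\max\{t_{n-1}-n^2,s_0\}$. Stop at the first index $n_*$ with $t_{n_*}=s_0$; in case (W), $n_*=\infty$. All indices below are at most $n_*$. We have $t-t_n\ge cn^3$.

Put $y_0=y$. Let $y_n$ be the point that Lemma 2(a) assigns to $y_{n-1}$ on the block $[t_n,t_{n-1}]$. Set $a_n=h(t_n,y_n)\ge0$ and
$$\Phi_n(p)=(py_n-a_n)-(py_0-a_0)+B(t_n,t;p).$$
Then $\Phi_0=0$. By (3.1), for all $p\in[0,P]$,
$$\Phi_n(p)\ge\Phi_j(p)-C_0n^2\qquad(0\le j\le n), \tag{4.1}$$
$$a_n-py_n\le a_{n-1}-py_{n-1}+Cn^2. \tag{4.2}$$

*Step 2: good slopes.* We claim that every subinterval of $[0,P]$ of length $\varepsilon/2$ contains a $p$ with
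$$\Phi_n(p)\ge\tfrac18n^{5/2}-C_\varepsilon\qquad\text{for all }n. \tag{4.3}$$
We call such a $p$ good.

Note that $\Phi_n''\ge cn^3$. Suppose that $\Phi_n\le n^{5/2}$ at two points $p,p'\in[0,P]$. Then
$$-C_0n^2\le\Phi_n\Big(\frac{p+p'}2\Big)\le n^{5/2}-\frac c8n^3(p-p')^2.$$
So the set $\{p\in[0,P]:\Phi_n(p)\le n^{5/2}\}$ has length at most $Cn^{-1/4}$. Choose $j_0=j_0(\varepsilon)$ so that these sets, for $n=2^j$ with $j\ge j_0$, have total length less than $\varepsilon/2$. For $p$ outside their union, (4.1) gives $\Phi_n(p)\ge(n/2)^{5/2}-C_0n^2$ when $n\ge2^{j_0}$. For smaller $n$ we have $\Phi_n(p)\ge-C_0n^2$. This proves (4.3).

*Step 3: a competing path.* Let $p$ be good and let $d'=\pm d$. Define
$$\gamma_0=y+d',\qquad\gamma_n=\gamma_{n-1}-V(t_n,t_{n-1};p)+C_0\sqrt{t_{n-1}-t_n}.$$
Write $G_n=G(t_n,t;p)$. Iterating (3.2) along this path gives, for every finite $n\ge1$,
$$h(t,y+d')\le\max\Big\{h(t_n,\gamma_n)+G_n+C_0n^2,\ \max_{1\le k\le n}(G_k+2C_0k^2)\Big\}. \tag{4.4}$$
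Put $R_n=a_n+p(\gamma_n-y_n)$. Since $G=pV-B$,
$$R_n+G_n\le a_0+pd'-\Phi_n(p)+PC_0n^2.$$
By (4.3), the term $\Phi_n(p)$ absorbs any fixed multiple of $(n+1)^2$. Also $|G(r,t;p)-G_{n-1}|\le Cn^2$ for $t_n\le r\le t_{n-1}$. Hence, for any fixed $C_1$, there is a new constant $C_\varepsilon$ such that, for all $n\ge1$,
$$R_n+G_n+C_1n^2\le a_0+pd'+C_\varepsilon, \tag{4.5}$$
$$R_{n-1}+G(r,t;p)+C_1n^2\le a_0+pd'+C_\varepsilon\qquad(t_n\le r\le t_{n-1}). \tag{4.6}$$
We take $A_\varepsilon$ larger than all the constants $C_\varepsilon$ used below.

*Step 4: proof of (F).* Choose a good $p\in[q,q+\varepsilon]$ and take $d'=d$. Let $n$ be the first index with $\gamma_n\le y_n$, or $n=n_*$ if there is none.

For $k<n$ we have $R_k\ge0$. So (4.6) bounds the second entry of (4.4) by $a_0+pd+C_\varepsilon$. It gives the same bound for $G(r,t;p)$ when $t_n\le r\le t$. It remains to bound the first entry of (4.4).

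Suppose that $\gamma_n\le y_n$. Monotonicity of $h$ and (4.2) with slope $0$ give
$$h(t_n,\gamma_n)\le a_n\le a_{n-1}+Cn^2\le R_{n-1}+Cn^2.$$
Now (4.6) applies.

Suppose instead that there is no such index. Then
$$\sup_{s_0\le r\le t}G(r,t;p)\le a_0+pd+C_\varepsilon<H(t,q)\le H(t,p).$$
This is possible only in case (C) with $p>\kappa$. Then $n=n_*<\infty$, and $h(s_0,\gamma_n)\le a_n+\kappa(\gamma_n-y_n)\le R_n$. Now (4.5) applies. This proves (F).

In case (C), take $\varepsilon=\frac12$ and $q=P-\frac12>\kappa$ in (F). We get
$$h(t,y+d)\le h(t,y)+Pd+C\qquad(d\ge0) \tag{4.7}$$
for all integers $t>s_0$. This also holds at $t=s_0$.

*Step 5: proof of (S).* Choose a good $p\in[q-\varepsilon,q-\varepsilon/2]$ and take $d'=-d$. By (1.3), $g(r,q)-g(r,p)\ge c\varepsilon^2$. Thus $G_k\le H(t,q)-c\varepsilon^2k^3$, and the second entry of (4.4) is at most $H(t,q)+C_\varepsilon$.

Let $n$ be the first index with $\gamma_n\ge y_n$, or $n=n_*$ if there is none. If $\gamma_n\ge y_n$, use (4.7) and then (4.2) with slope $P$:
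$$h(t_n,\gamma_n)\le a_n+P(\gamma_n-y_n)+C\le a_{n-1}+P(\gamma_{n-1}-y_{n-1})+Cn^2\le R_{n-1}+Cn^2.$$
The last step uses $\gamma_{n-1}<y_{n-1}$ and $p\le P$. Now (4.6) bounds the first entry of (4.4) by $a_0-pd+C_\varepsilon$.

Otherwise $t_n=s_0$ and $\gamma_n<y_n$. Since $p\le\kappa$, we have $h(s_0,\gamma_n)=\kappa(\gamma_n)_+\le\max\{0,R_n\}$. The first entry of (4.4) is then controlled either by the second entry or by (4.5). ∎

## 5. The shape of the solution

For $a\ge0$ put
$$\lambda(t,a)=\max\{p\ge0:H(t,p)\le a\}\in[\kappa_0,\kappa],\qquad W(t,a)=\int_0^a\frac{da'}{\lambda(t,a')}.$$
The function $\lambda(t,\cdot)$ is nondecreasing. Since $G(s,t;p)\le0$ exactly when $p$ is at most the minimizer in (1.4), we have
$$\lambda(t,0)=\Lambda(t)\ \text{ in (W)},\qquad\lambda(t,0)\downarrow\min\{\kappa,\Lambda(t)\}\ \text{ as }s_0\to-\infty\text{ in (C)}. \tag{5.1}$$

For $a>0$ let $\xi(t,a)=\sup\{y:h(t,y)\le a\}$ be the position of depth $a$. It is finite. In case (C) this follows from (2.1) and from (2.2) with $\tilde u=\mathbf 1$.

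**Lemma 4.** Given $\varepsilon>0$, the following holds for all sufficiently large $\Delta$. For integers $t>s_0$ and $a\ge\Delta$,
$$\xi(t,a)-\xi(t,\Delta)\ge W(t,a)-\varepsilon a-C_{\varepsilon,\Delta}.$$
In case (C) we also have
$$\xi(t,a)-\xi(t,\Delta)\le W(t,a)+\varepsilon a+C_{\varepsilon,\Delta}.$$

*Proof.* We omit $t$. Apply Proposition 3 with a small $\delta\le\min\{1,\kappa_0\}/2$ in place of $\varepsilon$. Let $\Delta>A_\delta$ and $j\ge1$.

For $q=\lambda((j+1)\Delta)+\delta$ we have $H(q)>(j+1)\Delta$. Applying (F) to each $y$ with $h(y)\le j\Delta$ gives
$$\xi((j+1)\Delta)-\xi(j\Delta)\ge\frac{\Delta-A_\delta}{\lambda((j+1)\Delta)+2\delta}.$$
For $q=\lambda((j-1)\Delta)$ we have $H(q)\le(j-1)\Delta$. In case (C), applying (S) to each $y$ with $h(y)\le(j+1)\Delta$ gives
$$\xi((j+1)\Delta)-\xi(j\Delta)\le\frac{\Delta+A_\delta}{\lambda((j-1)\Delta)-\delta}.$$
Take $\delta$ small and then $\Delta$ large. The two right-hand sides are then within $\varepsilon\Delta$ of $\Delta/\lambda((j\pm1)\Delta)$. Sum over $j$. Since $1/\lambda$ is monotone and bounded, these Riemann sums differ from $W$ by $O(\Delta)$. ∎

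**Lemma 5 (bounded width).** In case (C) there is a Lipschitz function $X$ on $[s_0+1,\infty)$ with $|X'|\le C$ and
$$|u(t,x)|\le Ce^{-c(x\cdot\omega-X(t))}. \tag{5.2}$$
For each $\delta>0$ there are $T_\delta,R_\delta$ such that $u(t,x)\ge(1-\delta)\mathbf 1$ whenever $t\ge s_0+T_\delta$ and $x\cdot\omega\le X(t)-R_\delta$.

*Proof.* Fix $\Delta_1$ admissible in Lemma 4 for $\varepsilon=1$. Put $X(t)=\xi(t,\Delta_1)$ for integers $t>s_0$. Lemma 4 gives $\xi(t,a)\le X(t)+C(1+a)$, which is (5.2) at integer times. By (2.1) the same bound holds for $u(r,\cdot)$ when $t\le r\le t+1$. In particular $X(t+1)\le X(t)+C$.

There is a point $x_0$ with $x_0\cdot\omega\ge X(t)-1$ and $|u(t,x_0)|\ge\frac12e^{-\Delta_1}$. By Harnack's inequality, $u(t+\frac12,\cdot)\ge c\mathbf 1$ on a period cell contained in $\{x\cdot\omega\ge X(t)\}$. By comparison, $u(r,x+k)\le u(r,x)$ whenever $k\in\mathbb L$ and $k\cdot\omega\ge0$. Hence $u(t+\frac12,x)\ge c\mathbf 1$ on the whole half-space $\{x\cdot\omega\le X(t)\}$.

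Let $\tilde u$ be the solution equal to $c\mathbf 1$ at time $t+\frac12$. It lies above $z\mathbf 1$, where $z$ starts from $c$ and solves $z'=\inf_{r,x,i}F_i(r,x,z\mathbf 1)$. By (A2), $z\to1$. So (2.2) gives an integer $T\ge1$ and a number $R$, depending on $\delta$, such that
$$u(r,x)\ge(1-\delta)\mathbf 1\qquad\text{for }t+T\le r\le t+T+1,\quad x\cdot\omega\le X(t)-R.$$
With $1-\delta>e^{-\Delta_1}$, this yields
$$X(t)-R\le X(t+T)\le X(t+1)+C(T-1).$$
Thus $|X(t+1)-X(t)|\le C$. Interpolate $X$ linearly. Both assertions follow. ∎

In both cases (W) and (C) we now have a Lipschitz function $X$ such that $|\xi(t,a)-X(t)|\le C_a$ at integer times, for each large fixed $a$. So Lemma 4 holds with $X(t)$ in place of $\xi(t,\Delta)$.

In both cases we also have, for integers $t>s_0$,
$$h(t,y)\le a\quad\Longrightarrow\quad X(t)\ge y-C(1+a). \tag{5.3}$$
To see this, fix an integer $\ell$ with $\ell\inf b(\cdot,0)\ge C_0\sqrt\ell+1$. Apply (3.2) with $p=0$ on $n$ consecutive blocks of length $\ell$, where $a\le n\le a+1$. This gives $h(t+n\ell,y-Cn)\le C_0\ell$. Hence $X(t+n\ell)\ge y-C(1+n)$, and (5.3) follows because $X$ is Lipschitz.

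## 6. The speed

Fix integers $s_0<s<t$ and put
$$S=\int_s^t\sigma(r,\lambda(r,0))\,dr,\qquad\Pi(p)=\int_0^p\frac{H(s,q)}{q^2}\,dq\in[0,\infty].$$
By Fubini's theorem, $W(s,a)=\int_0^\infty\min\{H(s,q),a\}\,q^{-2}dq$. Therefore
$$W(s,a)=\min_{p>0}\big[\Pi(p)+a/p\big], \tag{6.1}$$
and the minimum is attained at $p=\lambda(s,a)$.

**Lemma 6.** There is a nonincreasing function $p:[s,t]\to[\kappa_0,\kappa]$ such that $a(r):=-\int_r^tg(\tau,p(\tau))\,d\tau$ is nonnegative on $[s,t]$, and
$$S=\Pi(p(s))+\int_s^t\sigma(r,p(r))\,dr=W(s,a(s))+\int_s^tb_p(r,p(r))\,dr. \tag{6.2}$$

*Proof. Step 1: a formula for $S$.* For $0<q\le\kappa$ put
$$Z(q)=\int_s^tg(r,q)\,1_{\{H(r,q)=0\}}\,dr.$$
We have $\partial_p\sigma=g/p^2$, and $H(r,q)=0$ if and only if $q\le\lambda(r,0)$. So, for $0<\eta\le\kappa_0$,
$$S=\int_s^t\sigma(r,\eta)\,dr+\int_\eta^\kappa\frac{Z(q)}{q^2}\,dq. \tag{6.3}$$

The function $H(\cdot,q)$ is either identically infinite or Lipschitz. In the second case $\partial_rH=g$ a.e. on $\{H>0\}$, and $\partial_rH=0\ge g$ a.e. on $\{H=0\}$. Hence
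$$H(r,q)=H(s,q)+G(s,r;q)-\int_s^rg\,1_{\{H=0\}}.$$
In both cases it follows that
$$Z(q)=\min\Big\{0,\ H(s,q)+\min_{s\le r\le t}G(s,r;q)\Big\}. \tag{6.4}$$
Moreover, if $H(\cdot,q)$ vanishes somewhere in $[s,t]$ and $z_q$ is its last zero there, then $Z(q)=H(s,q)+G(s,z_q;q)$.

*Step 2: a minimization problem.* For nonincreasing $p:[s,t]\to(0,\kappa]$ define
$$\mathcal J[p]=\Pi(p(s))+\int_s^t\sigma(r,p(r))\,dr.$$
Put $r_q=\sup\{r:p(r)\ge q\}$. For small $\eta$, Fubini's theorem gives
$$\mathcal J[p]=\int_s^t\sigma(r,\eta)\,dr+\int_\eta^{p(s)}\frac{H(s,q)+G(s,r_q;q)}{q^2}\,dq.$$
By (6.3) and (6.4), $\mathcal J[p]\ge S$.

Now take $p(r)=\sup_{r\le\tau\le t}\lambda(\tau,0)$. For $q>p(s)$ we have $Z(q)=0$. For $q<p(s)$ we have $\{p>q\}\subset[s,z_q]\subset\{p\ge q\}$, so $r_q=z_q$ except for countably many $q$. Thus $\mathcal J[p]=S$. This is the first equality in (6.2), and it shows that $p$ minimizes $\mathcal J$.

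*Step 3: first variations.* Write $\theta=1/p$, and note that $\partial_\theta\,\sigma(r,1/\theta)=-g(r,1/\theta)$. We use three perturbations of $\theta$.

- The perturbation $\theta+\delta1_{(r,t]}$, with $\delta\downarrow0$, gives $a(r)\ge0$.
- The perturbation $\theta+\delta(\theta-\theta(s))$, with $\delta$ small of either sign, gives $\int_s^tg(r,p(r))\,\theta(r)\,dr=-\theta(s)a(s)$.
- The perturbation $\theta+\delta$ shows that the function $\Psi(\tau)=\Pi(1/\tau)+a(s)\tau$ satisfies $\Psi(\theta(s)+\delta)\ge\Psi(\theta(s))-O(\delta^2)$ as $\delta\to0$. This inequality is trivial if $\theta(s)+\delta<1/\kappa$, since the left side is then infinite.

The function $\Psi$ is convex, because $\Pi(1/\tau)=\int_\tau^\infty H(s,1/\tau')\,d\tau'$. So $\theta(s)$ minimizes $\Psi$, and (6.1) gives $W(s,a(s))=\Pi(p(s))+a(s)\theta(s)$. Since $b_p=\sigma+g\theta$, the second equality in (6.2) follows. ∎

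**Proposition 7.** For every $\varepsilon>0$ and all integers $s_0<s<t$,
$$X(t)-X(s)\ge S-\varepsilon(t-s)-C_\varepsilon.$$
In case (C) we also have $X(t)-X(s)\le S+\varepsilon(t-s)+C_\varepsilon$.

*Proof.* Put $T=t-s$, and let $p(\cdot)$ and $a(\cdot)$ be given by Lemma 6. It suffices to prove both bounds for $\varepsilon\le1$ with $C\varepsilon$ in place of $\varepsilon$.

*Lower bound.* We have $0\le a(s)\le CT$. By Lemma 4, with $\Delta=\Delta(\varepsilon)$, the point
$$y=X(s)+W(s,a(s))-C\varepsilon T-C_\varepsilon$$
satisfies $h(s,y)\le a(s)+\Delta$.

Split $[s,t]$ at integers into $O(\sqrt T)$ blocks of length $O(\sqrt T)$. Apply (3.2) successively on these blocks, freezing $p(\cdot)$ at the left end of each. The errors in (3.2) add up to $O(T^{3/4})$. Since $p(\cdot)$ is monotone and bounded, freezing changes every partial integral of $g$ and of $b_p$ by $O(\sqrt T)$. Therefore
$$h\Big(t,\ y+\int_s^tb_p(r,p(r))\,dr-CT^{3/4}\Big)\le\max\Big\{h(s,y)-a(s),\ \max_{s\le r\le t}(-a(r))\Big\}+CT^{3/4}.$$
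The right side is at most $\Delta+CT^{3/4}$. Now (5.3) and (6.2) give the lower bound.

*Upper bound in case (C).* Put
$$Y(r,\theta)=\sup_x\big[x\cdot\omega+\theta\log|u(r,x)|\big].$$
This is nonincreasing in $\theta$. By (1.2) and $u(r')\le U(r',r)u(r)$,
$$Y(r',\theta)\le Y(r,\theta)+\int_r^{r'}\sigma(\tau,1/\theta)\,d\tau+C\qquad(r\le r',\ \ 1/\kappa\le\theta\le1/\kappa_0+2). \tag{6.5}$$
Let $\tilde\theta(r)$ be $1/p(r)+\varepsilon$, rounded up to a multiple of $\varepsilon$. It is nondecreasing and takes $O(1/\varepsilon)$ values. Lemma 4 and (6.1) give
$$Y(s,\tilde\theta(s))\le X(s)+\Pi(p(s))+C_\varepsilon.$$
Apply (6.5) on each interval where $\tilde\theta$ is constant. Since $X(t)\le Y(t,\tilde\theta(t))+C$, we obtain
$$X(t)\le X(s)+\Pi(p(s))+\int_s^t\sigma(r,p(r))\,dr+C\varepsilon T+C_\varepsilon.$$
By (6.2) this is the upper bound. ∎

## 7. Proofs of the main results

**Proof of Theorem A.** Part 1 is Proposition 7 in case (W), together with (5.1).

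For part 2, let $u_n$ and $X_n$ be the solution and interface of case (C) with $s_0=-n$. Translate by lattice vectors so that $X_n(0)$ stays bounded. By interior estimates and the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to an entire solution $u$ and a Lipschitz function $X$.

The bounds of Lemma 5 are independent of $n$ and pass to the limit. Harnack's inequality gives $u>0$. So $(u,X)$ is a wave. By Proposition 7, (5.1) and dominated convergence,
$$\Big|X(t)-X(s)-\int_s^t\sigma\big(r,\min\{\kappa,\Lambda(r)\}\big)\,dr\Big|\le\varepsilon(t-s)+C_\varepsilon$$
for all integers $s<t$ and all $\varepsilon>0$. This proves part 2.

For part 3, necessity follows from part 1. For sufficiency, note that $\kappa\mapsto\sigma(\cdot,\min\{\kappa,\Lambda\})$ is continuous from $(0,\lambda_1]$ to $L^\infty(\mathbb R)$. It equals $\sigma(\cdot,\Lambda)$ at $\kappa=\lambda_1$. It tends uniformly to $+\infty$ as $\kappa\to0$, because $\inf b(\cdot,0)>0$. So its least mean takes every value in $[c_{\min},\infty)$, and part 2 applies. The same argument works for upper means. ∎

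**Proof of Corollary B.** Since $c\le b_{pp}\le C$, the function $\Gamma$ is $C^1$ and strictly convex. For the same reason the averages of $g(\cdot,q)$ converge to $\bar g(q)=q\Gamma'(q)-\Gamma(q)$, and they converge uniformly if those of $b$ do. The function $\bar g$ is strictly increasing on $[0,\lambda_1]$ and vanishes at the minimizer $p_*$ of $\Gamma(p)/p$.

Formulas (6.3) and (6.4) involve only $b$, and they hold with $s_0=-\infty$ for any $\kappa$. Apply them on $[0,T]$. If $q>p_*$, then $H(\cdot,q)=\infty$ and $Z(q)=0$. If $q<p_*$, then $H(0,q)<\infty$ and $Z(q)/T\to\bar g(q)$. Since $|Z|\le CT$, dominated convergence gives
$$\frac1T\int_0^T\sigma\big(r,\min\{\kappa,\Lambda(r)\}\big)\,dr\longrightarrow\frac{\Gamma(\min\{\kappa,p_*\})}{\min\{\kappa,p_*\}}.$$
If the means are uniform, then $H(\cdot,q)$ is bounded for each $q<p_*$, and the same limit holds uniformly over all intervals of length $T$. As $\kappa$ varies, the limit covers $[\hat c,\infty)$. Theorem A now gives both conclusions.

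Finally, suppose that the coefficients are almost periodic. For fixed $p$ and $T$, the function
$$t\mapsto\log\big\|e^{px\cdot\omega}U(t+T,t)\mathbf e_p\big\|_\infty$$
is almost periodic, by continuous dependence on the coefficients. So it has a uniform mean. By (1.2) it differs from $B(t,t+T;p)$ by at most $C$. Hence $\lceil b(\cdot,p)\rceil-\lfloor b(\cdot,p)\rfloor\le2C/T$ for every $T$, and $b(\cdot,p)$ has a uniform mean. ∎

**Proof of Proposition C.** For Hölder coefficients, the thresholds of [VT, §§3–5] are
$$c_*=\min_{p>0}\lfloor\sigma(\cdot,p)\rfloor,\qquad c^*=\lfloor\sigma(\cdot,\lambda^*)\rfloor.$$
Here $\lambda^*$ is the supremum of those $p$ for which $\lfloor\sigma(\cdot,p)-\sigma(\cdot,p+k)\rfloor>0$ for all small $k>0$.

Fix $\rho\in[1,3]$. Define a continuous function $f:\mathbb R\to[1,9]$ by
$$f=\rho^2\text{ on }(-\infty,0],\qquad f=1\text{ on }[4^n,4^n+n],\qquad f=9\text{ on }[4^n+n+1,\,4^{n+1}-1]\qquad(n\ge1),$$
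and let $f$ be affine on the remaining intervals. Consider
$$\partial_tu_i-\Delta u_i+(9-f(t))\,\omega\cdot Du_i=f(t)\Big(\frac1m\sum_ju_j-u_i^2\Big).$$
This system satisfies (A1)–(A3). For $m=1$ and $m=2$ it satisfies the hypotheses of [NR2] and [VT] respectively. We may take $\lambda_1=3$ and $b=p^2+(9-f)p+f$. Then
$$\sigma(t,p)=p+\frac9p+(9-f(t))\Big(1-\frac1p\Big),\qquad\Lambda(t)^2=\inf_{s<t}\frac1{t-s}\int_s^tf.$$

The least mean $\lfloor\sigma(\cdot,p)\rfloor$ equals $p+9/p$ for $p\ge1$ and $p+8+1/p$ for $p\le1$. It does not depend on $\rho$, and $c_*=6$. Also
$$\lfloor\sigma(\cdot,p)-\sigma(\cdot,p+k)\rfloor=k\Big(\frac1{p(p+k)}-1\Big),$$
so $\lambda^*=1$ and $c^*=10$.

Since $f\ge1$ and $f=\rho^2$ in the distant past, we have $1\le\Lambda\le\rho$. Hence $\sigma(t,\Lambda(t))\ge\rho+9/\rho$ for all $t$.

Now let $t\in[2\cdot4^n,3\cdot4^n]$, so that $f(t)=9$. If $4^n+n+1\le s<t$, the average of $f$ over $[s,t]$ is $9$. For smaller $s$ we have $t-s\ge4^n-n-1$, while $f\ge\rho^2$ on $[s,t]$ outside a set of measure $O(n^2)$. Thus $\Lambda\to\rho$ uniformly on these intervals, whose lengths tend to infinity. Consequently
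$$c_{\min}=\rho+9/\rho.$$
As $\rho$ runs through $[1,3]$, this takes every value in $[6,10]$. ∎
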